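# Predicting with Distributions: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Kearns and Wu introduced a learning model in which an unknown binary concept $c(x)$ decides which of two unknown distributions generates an outcome $y$. They gave two reductions from this model to learning with classification noise and distribution learning. We prove both with one short argument. Its main point is that the learner only needs a hypothesis under which the data are close to some model in the class, and that for degenerate targets every hypothesis qualifies. The only outside tools are coupling and the inequalities of Markov, Pinsker and Hoeffding.

## 1 Introduction

We revisit the *Predicting with Distributions (PwD)* model of Kearns and Wu [KW17]. A context $x$ is drawn from an arbitrary distribution, and an unknown concept $c$ from a class $\mathcal C$ assigns it a hidden bit. An outcome $y$ is then drawn from $P_{c(x)}$, where $P_0$ and $P_1$ are unknown members of a class $\mathcal P$. From pairs $(x,y)$, the learner must estimate the conditional distribution of $y$ given $x$ to small Kullback-Leibler (KL) divergence.

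The model tests whether efficient algorithms for two different learning tasks can be composed. The obstacle is a circularity. To learn $P_0$ and $P_1$ we would like to sort the outcomes by $c(x)$, and to learn $c$ we would like to know which distribution produced each outcome. Kearns and Wu break the circle with a *distinguishing event*, a set of outcomes to which $P_0$ and $P_1$ give noticeably different probabilities. Their two main theorems correspond to two ways of obtaining such an event.

### 1.1 Our Results and Techniques

We give a new proof of both theorems, with their original hypotheses and conclusions.

**Theorem 1 (Informal, Forward Reduction).** *If $\mathcal C$ is learnable with classification noise, and $\mathcal P$ is learnable and has a polynomial-size family of distinguishing events, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

**Theorem 2 (Informal, Reverse Reduction).** *If $\mathcal C$ is learnable with classification noise, $\mathcal P$ is learnable, and the components of two-component mixtures from $\mathcal P$ can be learned, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

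Both follow in a few lines from one general reduction, which rests on three simplifications.

First, we do not ask the hypothesis $h$ to approximate $c$. We ask that it *fit*, meaning that some model with concept $h$ is close to the target in total variation. We then analyze the distribution learner as if that model were the target, so that its samples are clean. When $P_0\approx P_1$, or when $c$ is nearly constant, every $h$ fits. This removes the separate algorithm that [KW17] use for these targets, along with their analysis of learning from contaminated samples.

Second, we turn an event into labels by mixing its indicator with a biased coin. One value of the bias gives exactly uniform classification noise, and we guess that value. This replaces both the two-parameter labeling rule of [KW17] and their appeal to a theorem on class-conditional noise.

Third, we measure distances in total variation and convert to KL divergence at the end. The triangle inequality is then available, and the reverse reduction no longer needs an analysis of likelihood-ratio thresholds.

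### 1.2 Related Works

The closest work is [KW17], whose proof is the only earlier one we know. The model and the theorems are theirs. So is the overall plan of obtaining noisy labels from an event, splitting the sample by the learned hypothesis, and choosing among candidates by likelihood.

The individual tools also have precedents. Equalizing two noise rates by adding label noise, and searching for the right amount, goes back to Blum and Mitchell [BM98]; see also Ralaivola, Denis and Magnan [RDM06]. Our coin is a variant of that idea. Palmer and Goldberg [PG06] learn one distribution per observed label, asking less accuracy of rare labels, as we do for the labels given by $h$. The event in our reverse reduction is the Scheffé set from density estimation [DL01], and selection by likelihood follows [FOS08]. Lemma 1 collects standard facts: a reverse Pinsker inequality (see [S15]) and the coupling bound that also underlies Le Cam's method. Our contribution is to organize the reduction around fitting hypotheses, so that these elementary tools suffice.

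## 2 Preliminaries

### 2.1 Model: PwD-Learning

Contexts $x\in\mathcal X$ have length $n$ and outcomes $y\in\mathcal Y$ have length $k$. The class $\mathcal C$ consists of functions $\mathcal X\to\{0,1\}$, and $\mathcal P$ consists of distributions on $\mathcal Y$. Fix an unknown distribution $\mathcal D$ on $\mathcal X$.

A *model* is a triple $T=(h,Q_0,Q_1)\in\mathcal C\times\mathcal P\times\mathcal P$. We write $\mathrm{Gen}(T)$ for the law of $(x,y)$ when $x\sim\mathcal D$ and $y\sim Q_{h(x)}$. The *target* is $T^*=(c,P_0,P_1)$, and its *weights* are $w_j=\Pr_{\mathcal D}[c(x)=j]$. The error of $T$ is
$$
\mathrm{err}(T)=\mathbb E_{x\sim\mathcal D}\big[\mathrm{KL}(P_{c(x)}\,\|\,Q_{h(x)})\big].
$$

**Definition 1 (PwD-Learnable).** The pair $(\mathcal C,\mathcal P)$ is *PwD-learnable* if some algorithm does the following for every $\mathcal D$ and $T^*$. Given $\varepsilon,\delta\in(0,1]$ and independent samples from $\mathrm{Gen}(T^*)$, it runs in time $\mathrm{poly}(n,k,1/\varepsilon,1/\delta)$ and, with probability at least $1-\delta$, outputs a model of error at most $\varepsilon$.

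### 2.2 Related Learning Models

**CN Learning [AL88].** Under *classification noise (CN)* of rate $\eta$, the learner sees pairs $(x,c(x))$ with $x\sim\mathcal D$, each label flipped independently with probability $\eta$. A *CN learner* is given an accuracy $\varepsilon$, a failure probability $\delta$, and a bound $\eta_b$ with $\eta\le\eta_b<1/2$. It runs in time $\mathrm{poly}(n,1/\varepsilon,1/\delta,1/(1-2\eta_b))$ and, with probability at least $1-\delta$, outputs $h\in\mathcal C$ with $\Pr_{\mathcal D}[h\ne c]\le\varepsilon$. The class $\mathcal C$ is *CN learnable* if one learner works for all $c\in\mathcal C$ and all $\mathcal D$.

**Distribution Learning [KMRRSS94].** The class $\mathcal P$ is *efficiently learnable* if some algorithm, given samples from any $P\in\mathcal P$, runs in time $\mathrm{poly}(k,1/\varepsilon,1/\delta)$ and, with probability at least $1-\delta$, outputs $\hat P\in\mathcal P$ with $\mathrm{KL}(P\|\hat P)\le\varepsilon$. Each distribution comes with a $\mathrm{poly}(k)$-time *evaluator* for its mass or density $P(y)$.

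We keep the standing boundedness assumption of [KW17], in the following form.

**Assumption 1 (Boundedness).** There is an $M$ with $1\le M\le\mathrm{poly}(k)$ such that $|\log(P(y)/Q(y))|\le M$ for all $P,Q\in\mathcal P$ and $y\in\mathcal Y$.

Kearns and Wu write this as $\log(1/P(y))\le M$, which implies the form above for mass functions. For densities, their proofs also use the ratio form. It follows from their statement, with a larger polynomial $M$, because an evaluator writing its answer in binary in time $\mathrm{poly}(k)$ can only return values below $2^{\mathrm{poly}(k)}$.

We use the usual computational conventions. Concepts and events can be evaluated in polynomial time. Since a subroutine may be run on data that violate its promise, we stop it at its time bound and substitute a fixed default if it has not returned an object of the required class. The proof is unchanged if the learners output hypotheses from larger classes, provided these also satisfy the evaluation and boundedness conditions.

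### 2.3 Total Variation Distance

Write $\|P-Q\|=\sup_E|P(E)-Q(E)|=\frac12\int|P-Q|$. The supremum is attained at $E=\{y:P(y)>Q(y)\}$. For models $T=(h,Q_0,Q_1)$ and $T'=(h',Q'_0,Q'_1)$, define
$$
d(T,T')=\|\mathrm{Gen}(T)-\mathrm{Gen}(T')\|=\mathbb E_{x\sim\mathcal D}\,\|Q_{h(x)}-Q'_{h'(x)}\|.
$$
This distance satisfies the triangle inequality.

**Lemma 1.**

(a) *For $P,Q\in\mathcal P$ we have $\|P-Q\|^2\le\mathrm{KL}(P\|Q)\le2M\|P-Q\|$. In particular, $\mathrm{err}(T)\le2M\,d(T^*,T)$ for every model $T$.*

(b) *Suppose an algorithm draws at most $N$ independent samples from a distribution. Replacing that distribution by one within total variation distance $\tau$ changes the probability of any set of outputs by at most $N\tau$.*

*Proof.* The lower bound in (a) is Pinsker's inequality with a weaker constant. For the upper bound,
$$
\mathrm{KL}(P\|Q)\le\mathrm{KL}(P\|Q)+\mathrm{KL}(Q\|P)=\int(P-Q)\log\frac PQ\le2M\|P-Q\|.
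$$
For (b), give the two executions the same coins, and couple their samples so that each pair differs with probability at most $\tau$. The executions then differ with probability at most $N\tau$. ∎

## 3 CN Learning from a Distinguishing Event

In this section we show how one event supplies labels for a CN learner. An inverse-polynomial chance of success is enough, since we will later repeat the whole reduction.

**Definition 2 (Distinguishing Event).** An event $E\subseteq\mathcal Y$ is *$\xi$-distinguishing* for $P_0$ and $P_1$ if $|P_1(E)-P_0(E)|\ge\xi$.

For $s\in[0,1]$, the oracle $\mathbf{Lab}(E,s)$ draws $(x,y)$ from $\mathrm{Gen}(T^*)$ and returns $(x,\ell)$, where:

- with probability $1/2$, the label is $\ell=\mathbf 1[y\in E]$;
- otherwise, $\ell$ is an independent coin that equals $1$ with probability $s$.

Thus
$$
\Pr[\ell=1\mid x]=\frac{P_{c(x)}(E)+s}{2}.\tag{1}
$$

**Lemma 2.** *Let $\mathcal C$ be CN learnable and let $\tau,\xi\in(0,1]$. There are an integer $K\le\mathrm{poly}(n,1/\tau,1/\xi)$ and a polynomial-time algorithm that takes an event $E$, samples from $\mathrm{Gen}(T^*)$, and outputs some $h\in\mathcal C$. If $E$ is $\xi$-distinguishing for $P_0$ and $P_1$, then $\Pr_{\mathcal D}[h\ne c]\le\tau$ with probability at least $1/(8K)$.*

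*Proof.* Let $K\ge1$ bound the sample size of the CN learner with accuracy $\tau$, failure probability $1/4$ and noise bound $1/2-\xi/4$. The algorithm replaces $E$ by its complement with probability $1/2$, picks $s$ uniformly from $\{1/K,2/K,\dots,1\}$, and runs this learner on $\mathbf{Lab}(E,s)$.

Let $p=P_0(E)$ and $q=P_1(E)$ after the possible replacement, and put $s^*=1-(p+q)/2\in[0,1]$. With probability at least $1/(2K)$, we have both $q-p\ge\xi$ and $|s-s^*|\le1/K$. Condition on this.

By (1), the oracle $\mathbf{Lab}(E,s^*)$ satisfies, for every $x$,
$$
\Pr[\ell\ne c(x)\mid x]=\frac12-\frac{q-p}{4}\le\frac12-\frac\xi4 .
$$
It is therefore a CN oracle, on which the learner succeeds with probability at least $3/4$. Again by (1), $\mathbf{Lab}(E,s)$ is within total variation distance $1/(2K)$ of $\mathbf{Lab}(E,s^*)$. By Lemma 1(b), the learner succeeds on $\mathbf{Lab}(E,s)$ with probability at least $3/4-1/2=1/4$. ∎

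## 4 General Reduction

We now reduce PwD-learning to the task of occasionally guessing a distinguishing event. Sections 5 and 6 carry out that task under each of the two assumptions of [KW17].

**Definition 3 (Event Finder).** An *event finder* takes $\tau\in(0,1]$ and samples from $\mathrm{Gen}(T^*)$, and outputs an event $E$ in time $\mathrm{poly}(k,1/\tau)$. For some known $\xi\ge1/\mathrm{poly}(k,1/\tau)$, whenever
$$
\min\{w_0,\ w_1,\ \|P_0-P_1\|\}\ge\tau,\tag{2}
$$
the event $E$ must be $\xi$-distinguishing for $P_0$ and $P_1$ with probability at least $\xi$.

**Theorem 3.** *If $\mathcal C$ is CN learnable, $\mathcal P$ is efficiently learnable, and there is an event finder, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

We choose the parameters in the following order. Set $\alpha=\varepsilon/(12M)$, and let $m\ge1$ bound the sample size of the distribution learner with accuracy $\alpha^2$ and failure probability $1/10$. Set
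$$
N=\lceil10m/\alpha\rceil,\qquad\tau=\frac1{10N}\le\alpha .
$$
Let $\xi$ be the finder's guarantee for $\tau$, and let $K$ be given by Lemma 2 for $\tau$ and $\xi$. Each of these quantities, and its inverse, is at most $\mathrm{poly}(n,k,1/\varepsilon)$.

A *trial* consists of three steps, each using fresh samples.

1. Run the event finder with parameter $\tau$ to obtain $E$.
2. Run the algorithm of Lemma 2 on $E$ to obtain $h$.
3. Draw $N$ examples. For each $j\in\{0,1\}$, run the distribution learner on the outcomes of the first $m$ examples with $h(x)=j$ to obtain $\hat P_j$. Use the default distribution if there are fewer than $m$ such examples. Output $\hat T=(h,\hat P_0,\hat P_1)$.

### 4.1 Finding a Hypothesis That Fits

The first two steps need not recover $c$. They only have to achieve the following.

**Definition 4 (Fit).** A hypothesis $h$ *fits* if $d\big(T^*,(h,Q_0,Q_1)\big)\le\tau$ for some $Q_0,Q_1\in\mathcal P$.

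**Lemma 3.** *The hypothesis produced in Step 2 fits with probability at least $\xi/(8K)$.*

*Proof.* Suppose (2) holds. By Definition 3 and Lemma 2, with probability at least $\xi/(8K)$ we have
$$
d\big(T^*,(h,P_0,P_1)\big)\le\Pr_{\mathcal D}[h\ne c]\le\tau .
$$
Suppose (2) fails, and choose $i$ with $w_i\ge w_{1-i}$. Then *every* $h$ fits, because
$$
d\big(T^*,(h,P_i,P_i)\big)=\min\{w_0,w_1\}\cdot\|P_0-P_1\|<\tau.\qquad∎
$$

### 4.2 Learning the Distributions with a Hypothesis That Fits

If $h$ fits, we can analyze Step 3 as though $h$ were the target concept.

**Lemma 4.** *If $h$ fits, then Step 3 outputs a model with $\mathrm{err}(\hat T)\le\varepsilon/2$ with probability at least $1/2$.*

*Proof.* Fix $T=(h,Q_0,Q_1)$ with $d(T^*,T)\le\tau$, and let $\pi_j=\Pr_{\mathcal D}[h(x)=j]$. Suppose for now that Step 3 draws its examples from $\mathrm{Gen}(T)$. We claim that for each $j$,
$$
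\pi_j\,\|Q_j-\hat P_j\|\le\alpha\quad\text{with probability at least }8/10 .
$$
This is automatic if $\pi_j<\alpha$. Otherwise, the number of draws needed to see $m$ contexts with $h(x)=j$ has mean $m/\pi_j\le N/10$. By Markov's inequality, it exceeds $N$ with probability at most $1/10$. Given the contexts, the corresponding outcomes are independent draws from $Q_j\in\mathcal P$. So, except with a further probability $1/10$, the learner achieves $\mathrm{KL}(Q_j\|\hat P_j)\le\alpha^2$. Lemma 1(a) then gives $\|Q_j-\hat P_j\|\le\alpha$, which proves the claim.

It follows that $d(T,\hat T)=\sum_j\pi_j\|Q_j-\hat P_j\|\le2\alpha$ with probability at least $6/10$. By Lemma 1(b), drawing the examples from $\mathrm{Gen}(T^*)$ instead lowers this probability by at most $N\tau=1/10$. When $d(T,\hat T)\le2\alpha$, Lemma 1(a) and the triangle inequality give
$$
\mathrm{err}(\hat T)\le2M(\tau+2\alpha)\le6M\alpha=\varepsilon/2.\qquad∎
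$$

### 4.3 Repeating the Trial and Maximizing Likelihood

It remains to amplify the success probability, which we do in the standard way.

*Proof of Theorem 3.* By Lemmas 3 and 4, a trial yields a model of error at most $\varepsilon/2$ with probability at least $\xi/(16K)$. Run $R=\lceil(16K/\xi)\ln(2/\delta)\rceil$ independent trials. Except with probability $\delta/2$, at least one of them yields such a model.

Now draw $S=\lceil32(M/\varepsilon)^2\ln(4R/\delta)\rceil$ fresh examples. Among the $R$ candidates, output a model $(h,\hat P_0,\hat P_1)$ that maximizes the sample average of $\log\hat P_{h(x)}(y)$. This is the same as minimizing the sample average of
$$
\log\frac{P_{c(x)}(y)}{\hat P_{h(x)}(y)},
$$
because the numerator does not depend on the candidate. This random variable lies in $[-M,M]$, and its mean is the candidate's error. By Hoeffding's inequality, its sample average is more than $\varepsilon/4$ from its mean with probability at most
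$$
2\exp\left(-\frac{S\varepsilon^2}{32M^2}\right)\le\frac{\delta}{2R}.
$$
So, except with probability $\delta/2$, all $R$ averages are accurate to within $\varepsilon/4$. With probability at least $1-\delta$, the output therefore has error at most $\varepsilon/2+2\cdot\varepsilon/4=\varepsilon$. The running time is $\mathrm{poly}(n,k,1/\varepsilon,\log(1/\delta))$. ∎

## 5 Forward Reduction

In the forward reduction, candidate events are supplied in advance.

**Assumption 2 (Parametric Class of Distinguishing Events [KW17]).** Given $\gamma>0$, one can compute in time $\mathrm{poly}(k,1/\gamma)$ a family $\mathcal E(\gamma)$ of at most $\mathrm{poly}(k,1/\gamma)$ events. For any $P,Q\in\mathcal P$ with $\mathrm{KL}(P\|Q)\ge\gamma$, some member of this family is $1/\mathrm{poly}(k,1/\gamma)$-distinguishing for $P$ and $Q$.

**Theorem 4 (Formal version of Theorem 1).** *If $\mathcal C$ is CN learnable, and $\mathcal P$ is efficiently learnable and satisfies Assumption 2, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

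*Proof.* Under (2), Lemma 1(a) gives $\mathrm{KL}(P_0\|P_1)\ge\tau^2$. A uniformly random member of $\mathcal E(\tau^2)$ is then $1/\mathrm{poly}(k,1/\tau)$-distinguishing with probability at least $1/\mathrm{poly}(k,1/\tau)$. This is an event finder, so Theorem 3 applies. ∎

## 6 Reverse Reduction

In the reverse reduction, the event is learned from the outcomes alone, whose law is $w_0P_0+w_1P_1$. Following [KW17], call this mixture *$\eta$-healthy* if
$$
\min\{w_0,w_1\}\ge\eta\quad\text{and}\quad\max\{\mathrm{KL}(P_0\|P_1),\mathrm{KL}(P_1\|P_0)\}\ge\eta .
$$

**Assumption 3 (Parametrically Correct Mixture Learning [KW17]).** Some algorithm, given $\eta,\varepsilon,\delta$ and samples from an $\eta$-healthy mixture of $P_0,P_1\in\mathcal P$, runs in time $\mathrm{poly}(k,1/\eta,1/\varepsilon,1/\delta)$ and outputs $\hat P_0,\hat P_1\in\mathcal P$. With probability at least $1-\delta$, we have $\mathrm{KL}(P_j\|\hat P_j)\le\varepsilon$ for both $j$, possibly after exchanging $P_0$ and $P_1$.

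Allowing the exchange and the dependence on $\eta$ only weakens the assumption stated in [KW17].

**Theorem 5 (Formal version of Theorem 2).** *If $\mathcal C$ is CN learnable, and $\mathcal P$ is efficiently learnable and satisfies Assumption 3, then $(\mathcal C,\mathcal P)$ is PwD-learnable.*

*Proof.* Run the mixture learner on the outcomes with $\eta=\tau^2$, accuracy $(\tau/8)^2$ and failure probability $1/2$. Output the event
$$
E=\{y:\hat P_1(y)>\hat P_0(y)\}.
$$
Under (2), the mixture is $\tau^2$-healthy by Lemma 1(a). Hence, with probability at least $1/2$, we have $\|P_j-\hat P_j\|\le\tau/8$ for both $j$. Here we may exchange $P_0$ and $P_1$ if needed, since Definition 2 is symmetric in them. In that case
$$
\begin{aligned}
P_1(E)-P_0(E)&\ge\hat P_1(E)-\hat P_0(E)-\tau/4\\
&=\|\hat P_1-\hat P_0\|-\tau/4\\
&\ge\|P_1-P_0\|-\tau/2\ \ge\ \tau/2 .
\end{aligned}
$$
This is an event finder with $\xi=\tau/2$, so Theorem 3 applies. ∎

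## 7 Future Work

Kearns and Wu ask about concepts with more than two values. Definition 4 and the argument of Section 4.2 extend to that setting, so the main missing piece is an analogue of Lemma 3. Our proof of that lemma uses two labels twice: to equalize the noise rates with one coin, and to conclude that every hypothesis fits a degenerate target.

We have also made no attempt to optimize the polynomials. Guessing the coin's bias multiplies the number of trials by the sample size of the CN learner, and it would be useful to avoid this factor.
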